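# Fractional Lévy fields on Riemannian manifolds: Local existence, critical Hurst index and regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fractional Lévy fields are Gaussian random fields whose increments have variance $d(x,y)^{2H}$. They are shown to exist on small geodesic balls of every smooth Riemannian manifold, in every dimension and for every $H\in(0,1)$. The largest admissible Hurst index on a ball of radius $r$ is determined up to an error of order $r^3$ in terms of the action of the curvature tensor on symmetric tensors. The Cameron–Martin space of the fields is identified, and strong local nondeterminism is established. Finally, in every dimension $n\ge4$, a metric of class $C^{n-1}$ is constructed for which local existence fails for all $H$.

## 1. Introduction

On Euclidean space, a centered Gaussian field with $\mathbb E(X(x)-X(y))^2=|x-y|^{2H}$ exists for every $H\in(0,1]$; see Schoenberg (1938). The definition makes sense on any metric space, but existence then depends on the geometry. On spheres and real hyperbolic spaces the field exists precisely for $H\le1/2$ [see Istas (2005)]. It exists for no $H$ on cylinders and flat tori [see Venet (2016a) and Zhou (2026)], and for $H=1$ it forces flatness [see Feragen, Lauze and Hauberg (2015)]. Further global obstructions are found in Faraut and Harzallah (1974) and Venet (2016b). For $H<1$, these results leave open whether the field exists at least near each point.

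Positive answers have come from harmonic analysis on particular homogeneous spaces and from the white noise construction of Chentsov (1957). The latter was carried over to surfaces by Morozova and Chentsov (1968) and to spaces of constant curvature by Takenaka, Kubo and Urakawa (1981). It yields $H\le1/2$ and rests on totally geodesic hypersurfaces, which a generic metric in higher dimensions does not possess [cp. Murphy and Wilhelm (2019)]. The fields of Gelbaum (2014) are available on large classes of manifolds, but their increment variance is not prescribed to be a power of the distance. In their study of persistence probabilities, Aurzada and Helmer (2026) single out local existence on general Riemannian manifolds of higher dimension as an open problem. The present paper solves this problem.

Specifically, we prove that the field exists on all sufficiently small geodesic balls of a smooth $n$-dimensional manifold, for every $H<1$. We also locate the threshold: the field exists on the ball $B(o,r)$ if and only if $2H\le\beta$, where
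$$
\beta=2-\Lambda(o)\,r^2+O(r^3),\qquad 
\Lambda(o)=\frac{n+2}{3}\,\max\ \frac{-\sum_{i\ne j}K(e_i,e_j)\,q_iq_j}{2\sum_i q_i^2+\big(\sum_i q_i\big)^2}.
$$
Here $K$ is the sectional curvature at $o$, and the maximum is taken over all orthonormal bases $(e_i)$ of $T_oM$ and all $q\in\mathbb R^n\setminus\{0\}$. To the best of our knowledge, existence for $H>1/2$ is new even for spherical caps.

Our approach shares a general theme with the way Lang and Schwab (2015) analyze isotropic fields on the sphere. They translate smoothness of a kernel into weighted summability of its spectral coefficients, by differentiating the kernel and expanding it in orthogonal polynomials. In their setting the kernel is known to be a covariance. We use the analogous classical link between smoothness and decay of Fourier coefficients to prove that a kernel defines one. The closest use of Fourier methods for distance kernels that we know of is that of Gimperlein, Goffeng and Louca (2024), who treat $e^{-\lambda d}$ as a pseudodifferential operator for large $\lambda$. Our problem corresponds to positivity of $e^{-\lambda d^{2H}}$ for all $\lambda>0$, and it requires estimates that are uniform as $H\to1$.

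The paper is organized as follows. Section 2 collects definitions and the spectral representation of the Euclidean field. In Section 3 we compare the Riemannian and Euclidean energies in a Sobolev scale and prove local existence. The critical index is computed in Section 4. Section 5 treats regularity and local nondeterminism. In Section 6 we show that the required smoothness of the metric grows with the dimension. The classical expansion of the squared distance is proven in the Appendix.

## 2. Fractional Lévy fields on Riemannian manifolds

In this section we fix notation and recall the criterion for existence. Let $(M,g)$ be a smooth, connected Riemannian manifold without boundary, of dimension $n\ge2$ and with distance $d$. Throughout we write
$$
\alpha:=2H,\qquad \varepsilon:=2-\alpha .
$$

**Definition 2.1.** A centered Gaussian random field $X$ on $D\subset M$ is a *fractional Lévy field* with Hurst index $H$ if $\mathbb E(X(x)-X(y))^2=d(x,y)^\alpha$ for all $x,y\in D$.

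Let $\mathcal M(D)$ be the space of finite signed Borel measures with compact support in $D$ and total mass zero. The following criterion goes back to Schoenberg (1938); see also Chapter 3 in Berg, Christensen and Ressel (1984). It is usually stated for finitely supported measures and extends to $\mathcal M(D)$ by weak approximation.

**Proposition 2.2.** *A fractional Lévy field with Hurst index $H$ exists on $D$ if and only if*
$$
-\iint d(x,y)^\alpha\,d\nu(x)\,d\nu(y)\ge0\qquad\text{for all }\nu\in\mathcal M(D).
$$
*If this holds for some $\alpha$, then it holds for all smaller positive exponents.*

The condition is closed in $\alpha$. The admissible exponents therefore form an interval $(0,\beta(D)]$, and $\beta(D)$ is called the *fractional index* of $D$. We set $\beta(D)=0$ if no exponent is admissible. Three equally spaced points on a minimizing geodesic, with weights $1,-2,1$, show that $\beta(D)\le2$ for open $D$.

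Fix $o\in M$ and identify $T_oM$ isometrically with $\mathbb R^n$. We denote by $B_\rho$ the open Euclidean ball of radius $\rho$ about the origin, and we set $B:=B_1$ and $z:=x-y$. For small $r$ the rescaled distance
$$
d_r(x,y):=r^{-1}d(\exp_o(rx),\exp_o(ry))
$$
is defined on $B_3\times B_3$, and $(B,r\,d_r)$ is isometric to $B(o,r)$. The curvature tensor $R$ at $o$ is normalized so that $R(x,y,y,x)=K(x,y)$ for orthonormal $x,y$.

We set $N:=3n+3$, and $\|\cdot\|_{C^N}$ always refers to functions of $(x,y)\in B_3\times B_3$. Unless stated otherwise, constants $C$ do not depend on $r$, $\alpha$ or $\nu$. They can be chosen uniformly for $o$ in a compact set.

**Lemma 2.3.** *There is $r_0>0$ such that for $r\le r_0$*
$$
d_r(x,y)^2=G_r(x,y)z\cdot z,
$$
*where $G_r$ is a smooth function with values in the symmetric matrices and eigenvalues in $[1/2,2]$. Moreover,*
$$
\|G_r-I\|_{C^N}\le Cr^2,\qquad 
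\Big\|d_r^2-|z|^2+\frac{r^2}3R(x,y,y,x)\Big\|_{C^N}\le Cr^3 .
$$

The proof is given in the Appendix. For $\nu\in\mathcal M(B)$ we define the energies
$$
\mathcal E_r(\nu):=-\iint d_r^\alpha\,d\nu\,d\nu,\qquad 
\mathcal E_0(\nu):=-\iint|z|^\alpha\,d\nu\,d\nu .
$$
For $0<\alpha<2$ we have the classical representation
$$
|z|^\alpha=c_\alpha\int_{\mathbb R^n}\frac{1-\cos(z\cdot\xi)}{|\xi|^{n+\alpha}}\,d\xi,\qquad 
c_\alpha=\frac{\alpha2^{\alpha-1}\Gamma((n+\alpha)/2)}{\pi^{n/2}\,\Gamma(1-\alpha/2)} .\tag{2.1}
$$
Let $\hat\nu(\xi):=\int e^{-ix\cdot\xi}d\nu(x)$ and $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$. Then (2.1) gives
$$
\mathcal E_0(\nu)=c_\alpha\int\frac{|\hat\nu(\xi)|^2}{|\xi|^{n+\alpha}}\,d\xi\ \ge\ c_\alpha\|\nu\|^2,\qquad 
\|\nu\|^2:=\int\frac{|\hat\nu(\xi)|^2}{\langle\xi\rangle^{n+\alpha}}\,d\xi .\tag{2.2}
$$
Here $\|\cdot\|$ is a norm of the Sobolev space of order $-(n+\alpha)/2$.

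The constant $c_\alpha$ vanishes as $\alpha\to2$, and we have to keep track of this. Let $\omega$ be the area of the unit sphere $\mathbb S^{n-1}$, and set
$$
\kappa_\alpha:=\frac{\omega\,c_\alpha}{2n\varepsilon}
=\frac{\alpha2^{\alpha-2}\Gamma((n+\alpha)/2)}{n\,\Gamma(n/2)\,\Gamma(1+\varepsilon/2)} .\tag{2.3}
$$
The last expression is smooth on $[0,2]$ and equals $1$ at $\alpha=2$. Hence $|\kappa_\alpha-1|\le C\varepsilon$.

Finally, let $Q_\nu:=\int x\otimes x\,d\nu(x)$. For a symmetric matrix $Q$ we set
$$
\mathcal R(Q):=\sum_{i,j,k,l}R(e_i,e_j,e_k,e_l)\,Q_{il}Q_{jk},
$$
so that
$$
\iint R(x,y,y,x)\,d\nu\,d\nu=\mathcal R(Q_\nu).
$$
If $Q=\sum_iq_i\,e_i\otimes e_i$ in an orthonormal basis, then $\mathcal R(Q)=\sum_{i\ne j}K(e_i,e_j)q_iq_j$. Up to sign, $\mathcal R$ is the quadratic form of the curvature operator of the second kind.

## 3. Decay of spectral coefficients and local existence

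The kernel $d_r^\alpha$ is not stationary, but it has a spectral representation whose density depends smoothly on $x$ and $y$. In this section we turn this smoothness into a bound in the norm (2.2). We start with a standard estimate of pseudodifferential type and prove it to exhibit the uniformity in $\alpha$. Fix $\zeta\in C_c^\infty(B_3)$ with $\zeta=1$ on $B$.

**Lemma 3.1.** *Let $0<\alpha<2$, and let $a(x,y,\xi)$ be measurable with $\|a(\cdot,\cdot,\xi)\|_{C^N}\le A$ for all $\xi\in\mathbb R^n$. Then for all $\nu\in\mathcal M(B)$*
$$
\Big|\iiint e^{-iz\cdot\xi}a(x,y,\xi)\langle\xi\rangle^{-n-\alpha}\,d\xi\,d\nu(x)\,d\nu(y)\Big|\le CA\|\nu\|^2 .\tag{3.1}
$$
*In particular, every smooth kernel $F$ satisfies*
$$
\Big|\iint F\,d\nu\,d\nu\Big|\le C\|F\|_{C^N}\|\nu\|^2.\tag{3.2}
$$

*Proof.* Since $B_3\subset(-\pi,\pi)^n$, we may expand
$$
\zeta(x)\zeta(y)a(x,y,\xi)=\sum_{j,k\in\mathbb Z^n}a_{jk}(\xi)e^{-ij\cdot x+ik\cdot y}.
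$$
Integration by parts gives $|a_{jk}(\xi)|\le CA\langle(j,k)\rangle^{-N}$. The integral in (3.1) thus equals
$$
\sum_{j,k}\int a_{jk}(\xi)\,\hat\nu(\xi+j)\,\overline{\hat\nu(\xi+k)}\,\langle\xi\rangle^{-n-\alpha}\,d\xi .
$$
We apply Peetre's inequality $\langle\xi\rangle^{-1}\le\sqrt2\langle j\rangle\langle\xi+j\rangle^{-1}$, once with $j$ and once with $k$, and then the Cauchy–Schwarz inequality. This bounds the term with index $(j,k)$ by
$$
CA\langle(j,k)\rangle^{-N}(\langle j\rangle\langle k\rangle)^{(n+\alpha)/2}\|\nu\|^2\le CA\langle(j,k)\rangle^{-2n-1}\|\nu\|^2 ,
$$
which is summable over $\mathbb Z^{2n}$.

For (3.2) we choose $a(x,y,\xi)=F(x,y)e^{iz\cdot\xi}\langle\xi\rangle^{n+\alpha}\mathbf 1_B(\xi)/\operatorname{vol}(B)$. ∎

The next proposition is the main estimate of the paper. It separates the effect of curvature into a finite-rank term and a remainder.

**Proposition 3.2.** *For all $r\le r_0$, $0<\alpha<2$ and $\nu\in\mathcal M(B)$,*
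$$
|\mathcal E_r(\nu)-\mathcal E_0(\nu)|\le C\,\frac{r^2}{\varepsilon}\,\mathcal E_0(\nu)\tag{3.3}
$$
*and*
$$
\Big|\mathcal E_r(\nu)-\mathcal E_0(\nu)-\frac{\kappa_\alpha r^2}{3}\mathcal R(Q_\nu)\Big|\le C\Big(r^2+\frac{r^3}\varepsilon\Big)\mathcal E_0(\nu).\tag{3.4}
$$

*Proof.* For a positive definite matrix $G$ and $\theta\in\mathbb S^{n-1}$ let
$$
w_\alpha(G,\theta):=(\det G)^{-1/2}(G^{-1}\theta\cdot\theta)^{-(n+\alpha)/2}.
$$
A linear substitution in (2.1) gives, with $\theta=\xi/|\xi|$,
$$
(Gz\cdot z)^{\alpha/2}=c_\alpha\int(1-\cos(z\cdot\xi))\,w_\alpha(G,\theta)\,|\xi|^{-n-\alpha}d\xi .\tag{3.5}
$$
We compute the volume and the second moments of the ellipsoid $G^{1/2}B$, once in polar coordinates and once by a linear substitution. The results are
$$
\int_{\mathbb S^{n-1}}w_0(G,\theta)\,d\theta=\omega,\qquad 
\int_{\mathbb S^{n-1}}(z\cdot\theta)^2w_2(G,\theta)\,d\theta=\frac\omega n\,Gz\cdot z .\tag{3.6}
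$$

Set $b_\alpha(x,y,\theta):=w_\alpha(G_r(x,y),\theta)-1$. The function $w$ is smooth in all its arguments, and $w_\alpha(I,\theta)=1$ for all $\alpha$. Lemma 2.3 therefore implies
$$
\|b_\alpha(\cdot,\cdot,\theta)\|_{C^N}+\|\partial_\alpha b_\alpha(\cdot,\cdot,\theta)\|_{C^N}\le Cr^2\tag{3.7}
$$
uniformly in $\theta$ and $\alpha\in[0,2]$. By (3.5) we have $d_r^\alpha-|z|^\alpha=c_\alpha(T_1+T_2+T_3+T_4)$, where
$$
\begin{aligned}
T_1&:=-\int_{|\xi|>1}\cos(z\cdot\xi)\,b_\alpha\,|\xi|^{-n-\alpha}d\xi,\\
T_2&:=\int_{|\xi|\le1}\Big(1-\cos(z\cdot\xi)-\tfrac12(z\cdot\xi)^2\Big)b_\alpha\,|\xi|^{-n-\alpha}d\xi,\\
T_3&:=\int_{|\xi|>1}b_\alpha\,|\xi|^{-n-\alpha}d\xi=\frac1\alpha\int_{\mathbb S^{n-1}}b_\alpha\,d\theta,\\
T_4&:=\frac12\int_{|\xi|\le1}(z\cdot\xi)^2b_\alpha\,|\xi|^{-n-\alpha}d\xi=\frac1{2\varepsilon}\int_{\mathbb S^{n-1}}(z\cdot\theta)^2b_\alpha\,d\theta .
\end{aligned}
$$
We treat the four terms in turn.

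Since $b_\alpha$ is even in $\theta$, the cosine in $T_1$ may be replaced by $e^{-iz\cdot\xi}$. Then (3.1) and (3.7) give $|\iint T_1\,d\nu\,d\nu|\le Cr^2\|\nu\|^2$.

The bracket in $T_2$ has $C^N$ norm at most $C|\xi|^4$. Hence $\|T_2\|_{C^N}\le Cr^2$.

By (3.6), the integral of $b_0$ over the sphere vanishes. So $T_3=\alpha^{-1}\int(b_\alpha-b_0)\,d\theta$, and $\|T_3\|_{C^N}\le Cr^2$ by (3.7).

The second identity in (3.6) gives
$$
T_4=\frac{\omega}{2n\varepsilon}\big(d_r^2-|z|^2\big)+\frac1{2\varepsilon}\int_{\mathbb S^{n-1}}(z\cdot\theta)^2(b_\alpha-b_2)\,d\theta ,
$$
and the last term has $C^N$ norm at most $Cr^2$, again by (3.7).

Combining these bounds with (3.2), (2.2) and (2.3), we obtain
$$
\Big|\mathcal E_r(\nu)-\mathcal E_0(\nu)+\kappa_\alpha\iint(d_r^2-|z|^2)\,d\nu\,d\nu\Big|\le Cr^2c_\alpha\|\nu\|^2\le Cr^2\mathcal E_0(\nu).
$$
Furthermore, $\kappa_\alpha\|\nu\|^2\le\omega(2n\varepsilon)^{-1}\mathcal E_0(\nu)$. We now apply (3.2) to two kernels from Lemma 2.3. The kernel $d_r^2-|z|^2$ has $C^N$ norm at most $Cr^2$, which yields (3.3) because $\varepsilon\le2$. The kernel $d_r^2-|z|^2+r^2R(x,y,y,x)/3$ has $C^N$ norm at most $Cr^3$, which yields (3.4). ∎

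We can now state our first main result.

**Theorem 3.3 (Local existence).** *Let $M$ be a smooth Riemannian manifold, and let $D\subset M$ be compact. There is $c>0$ such that, for every $H\in(0,1)$, every $o\in D$ and every $r\le c\sqrt{1-H}$, a fractional Lévy field with Hurst index $H$ exists on $B(o,r)$. Moreover, for these $r$ and all $\nu\in\mathcal M(B)$,*
$$
\tfrac12\mathcal E_0(\nu)\le\mathcal E_r(\nu)\le\tfrac32\mathcal E_0(\nu).\tag{3.8}
$$

*Proof.* Choose $c\le r_0$ with $c^2\le1/C$, where $C$ is the constant in (3.3). Since $\varepsilon=2(1-H)$, we have $Cr^2/\varepsilon\le1/2$, and (3.8) follows. By (2.2) the energy $\mathcal E_r$ is nonnegative, so Proposition 2.2 applies. ∎

In particular, every point has a neighborhood that carries Lévy's Brownian field, which is the case $H=1/2$. By (3.8) and (2.2), the energy on this neighborhood is strictly positive for every $\nu\neq0$.

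## 4. The fractional index of small balls

Theorem 3.3 shows that $2-\beta(B(o,r))=O(r^2)$. In this section we find the constant. In view of (3.4), we need the least Euclidean energy of a measure in $B$ with prescribed second moments. It turns out to be governed by
$$
\mathcal N(Q):=\frac n\omega\int_{\mathbb S^{n-1}}(Q\theta\cdot\theta)^2d\theta=\frac{2\operatorname{tr}(Q^2)+(\operatorname{tr}Q)^2}{n+2}.
$$
We first solve the problem on an interval, by differentiating the kernel and expanding it in Chebyshev polynomials.

**Lemma 4.1.** *Let $1<\alpha<2$ and $\tau\in\mathcal M([-1,1])$. Then*
$$
-\iint|s-t|^\alpha d\tau(s)\,d\tau(t)\ge\frac{\alpha(\alpha-1)}2\,\varepsilon\Big(\int t^2d\tau(t)\Big)^2 .
$$

*Proof.* Let $F(t):=\tau([-1,t])$. Since $F(1)=0$, integration by parts gives $\int t^2d\tau=-2\int_{-1}^1tF(t)\,dt$ and
$$
-\iint|s-t|^\alpha d\tau\,d\tau=\alpha(\alpha-1)\int_{-1}^1\!\int_{-1}^1|s-t|^{-\varepsilon}F(s)F(t)\,ds\,dt .\tag{4.1}
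$$
Write $s=\cos u$ and $t=\cos v$. For $0<\rho<1$ consider the kernel
$$
L_\rho(s,t):=\sum_{k=1}^\infty\frac{2\rho^k}k\cos(ku)\cos(kv)=-\log\big|1-\rho e^{i(u-v)}\big|-\log\big|1-\rho e^{i(u+v)}\big| .
$$
The first term of the series is $2\rho st$. Hence both $L_\rho$ and $L_\rho-2\rho st$ are positive semidefinite. By the Schur product theorem, so is $e^{\varepsilon L_\rho}-\varepsilon L_\rho$. It follows that
$$
\iint e^{\varepsilon L_\rho(s,t)}F(s)F(t)\,ds\,dt\ge2\varepsilon\rho\Big(\int tF(t)\,dt\Big)^2=\frac{\varepsilon\rho}2\Big(\int t^2d\tau\Big)^2 .
$$
We have $|1-e^{i(u-v)}|\,|1-e^{i(u+v)}|=2|s-t|$ and $|1-\rho e^{i\phi}|^2\ge\rho|1-e^{i\phi}|^2$. Thus $e^{\varepsilon L_\rho}$ is bounded by $(2\rho|s-t|)^{-\varepsilon}$, and it converges almost everywhere to $(2|s-t|)^{-\varepsilon}$ as $\rho\to1$. Since $\varepsilon<1$, dominated convergence applies. The claim follows from (4.1) and $2^\varepsilon\ge1$. ∎

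We pass to the ball by averaging over directions, as in the turning bands method of Matheron (1973). The point of the second statement below is that a single measure is almost extremal in all directions at once.

**Proposition 4.2.** *Let $0<\varepsilon\le1/2$.*

1. *Every $\nu\in\mathcal M(B)$ satisfies $\varepsilon\,\mathcal N(Q_\nu)\le(1+C\varepsilon)\,\mathcal E_0(\nu)$.*
2. *For every symmetric matrix $Q$ there is $\nu\in\mathcal M(B)$ with $Q_\nu=Q$ and $\mathcal E_0(\nu)\le(1+C\varepsilon)\,\varepsilon\,\mathcal N(Q)$.*

*Proof.* (1) Let $\gamma_\alpha:=\omega^{-1}\int|\theta_1|^\alpha d\theta$, so that
$$
|z|^\alpha=\frac1{\omega\gamma_\alpha}\int_{\mathbb S^{n-1}}|z\cdot\theta|^\alpha d\theta .
$$
The image of $\nu$ under $x\mapsto x\cdot\theta$ belongs to $\mathcal M([-1,1])$ and has second moment $Q_\nu\theta\cdot\theta$. Lemma 4.1 gives
$$
\mathcal E_0(\nu)\ge\frac{\alpha(\alpha-1)}{2n\gamma_\alpha}\,\varepsilon\,\mathcal N(Q_\nu).
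$$
The fraction is smooth and positive on $[3/2,2]$. It equals $1$ at $\alpha=2$, because $\gamma_2=1/n$. This proves (1).

(2) Consider
$$
f(\xi):=-(Q\xi\cdot\xi)\,\frac{J_1(|\xi|)}{|\xi|},\qquad\text{where}\quad
\frac{J_1(\rho)}\rho=\frac1\pi\int_{-1}^1\cos(\rho t)\sqrt{1-t^2}\,dt .
$$
The integral is an even entire function of $\rho$, and $|\operatorname{Im}\sqrt{\xi\cdot\xi}|\le|\operatorname{Im}\xi|$ for $\xi\in\mathbb C^n$. So $f$ extends to an entire function bounded by a multiple of $(1+|\xi|)^2e^{|\operatorname{Im}\xi|}$. By the Paley–Wiener–Schwartz theorem [Theorem 7.3.1 in Hörmander (1990)], $f$ is the Fourier transform of a distribution supported in $\overline B$. This distribution is real, since $f$ is real and even. Near the origin, $f(\xi)=-\frac12Q\xi\cdot\xi+O(|\xi|^4)$.

In polar coordinates, and with (2.3),
$$
c_\alpha\int\frac{|f(\xi)|^2}{|\xi|^{n+\alpha}}\,d\xi=2\varepsilon\kappa_\alpha\,\mathcal N(Q)\int_0^\infty J_1(\rho)^2\rho^{\varepsilon-1}d\rho .
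$$
At $\varepsilon=0$ the last integral equals $1/2$ [see Section 13.42 in Watson (1944)]. It is Lipschitz in $\varepsilon\in[0,1/2]$, because $J_1(\rho)^2\le C\min(\rho^2,\rho^{-1})$. The right-hand side is therefore at most $(1+C\varepsilon)\,\varepsilon\,\mathcal N(Q)$.

It remains to regularize. Let $\eta$ be a smooth probability density supported in $B$, put $\lambda:=1-\varepsilon$, and define $\nu$ by
$$
\hat\nu(\xi):=\lambda^{-2}f(\lambda\xi)\,\hat\eta(\varepsilon\xi/2).
$$
Then $\nu$ has a smooth real density supported in the closed ball of radius $1-\varepsilon/2$. It has mass zero, and $Q_\nu=Q$. Since $|\hat\eta|\le1$, its energy is at most $\lambda^{\alpha-4}\le1+C\varepsilon$ times the quantity just computed. ∎

With these preparations we can prove our second main result.

**Theorem 4.3 (Critical index).** *Let*
$$
\Lambda(o):=\frac13\max_{Q\ne0}\frac{-\mathcal R(Q)}{\mathcal N(Q)},
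$$
*where $Q$ ranges over the symmetric matrices. Then, as $r\to0$,*
$$
\beta(B(o,r))=2-\Lambda(o)\,r^2+O(r^3),
$$
*locally uniformly in $o$. Moreover, $\Lambda(o)\ge0$, with equality if and only if the curvature tensor vanishes at $o$.*

*Proof.* For $Q=e_1\otimes e_1\pm e_2\otimes e_2$ we have $\mathcal R(Q)=\pm2K(e_1,e_2)$. Since the orthonormal pair $e_1,e_2$ is arbitrary, this proves the last statement.

Write $\Lambda=\Lambda(o)$. We assume that $r$ is small and that $0<\varepsilon\le(\Lambda+1)r^2$, so that in particular $\varepsilon\le1/2$.

For any $\nu\in\mathcal M(B)$, the definition of $\Lambda$ and Proposition 4.2(1) give
$$
\frac{\kappa_\alpha r^2}3\mathcal R(Q_\nu)\ge-\kappa_\alpha\Lambda r^2\mathcal N(Q_\nu)\ge-(1+C\varepsilon)\frac{\Lambda r^2}\varepsilon\,\mathcal E_0(\nu).
$$
Inserting this into (3.4) and using $\varepsilon r^2\le Cr^4$, we find a constant $C_1$ with
$$
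\mathcal E_r(\nu)\ge\frac{\mathcal E_0(\nu)}\varepsilon\big(\varepsilon-\Lambda r^2-C_1r^3\big).\tag{4.2}
$$

Next, let $Q$ be a maximizer in the definition of $\Lambda$ with $\mathcal N(Q)=1$, and let $\nu$ be given by Proposition 4.2(2). After increasing $C_1$ if necessary, (3.4) yields
$$
\mathcal E_r(\nu)\le\Big(1+Cr^2+\frac{Cr^3}\varepsilon\Big)(1+C\varepsilon)\,\varepsilon-\kappa_\alpha\Lambda r^2\le\varepsilon-\Lambda r^2+C_1r^3 .\tag{4.3}
$$

Put $C_2:=C_1+1$, and let $r\le1/C_2$. By (4.2), the exponent with $\varepsilon=\Lambda r^2+C_2r^3$ is admissible. If $\Lambda r^2-C_2r^3>0$, then by (4.3) the exponent with $\varepsilon=\Lambda r^2-C_2r^3$ is not admissible. Otherwise we use $\beta\le2$. In both cases
$$
|\beta(B(o,r))-2+\Lambda r^2|\le C_2r^3 .
$$
∎

Diagonalizing $Q$ gives the formula for $\Lambda(o)$ stated in the Introduction.

As an example, let the sectional curvature be a constant $K$. Then $\mathcal R(Q)=K((\operatorname{tr}Q)^2-\operatorname{tr}(Q^2))$. The maximum is attained at trace-free $Q$ if $K>0$ and at $Q=I$ if $K<0$. Consequently,
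$$
\beta(B(o,r))=
\begin{cases}
2-\dfrac{n+2}6\,Kr^2+O(r^3),&K>0,\\[2mm]
2-\dfrac{n-1}3\,|K|\,r^2+O(r^3),&K<0 .
\end{cases}
$$
For $n=2$ these formulas hold on an arbitrary surface, with $K$ the Gaussian curvature at $o$.

We remark that Theorem 4.3 quantifies the flatness theorem of Feragen, Lauze and Hauberg (2015). By Schoenberg's theorem, $\beta(B(o,r))$ is also the largest $\alpha$ for which $\exp(-\lambda d^\alpha)$ is a covariance on the ball for all $\lambda>0$.

## 5. Regularity and local nondeterminism

Estimate (3.8) compares the variances of all linear combinations of increments with those of the Euclidean field. In this section we record two consequences. We denote by $W^s$ the $L^2$-based Sobolev space of order $s$.

**Corollary 5.1.** *Let $H$, $o$ and $r$ be as in Theorem 3.3, and let $X$ be the fractional Lévy field on $B(o,r)$ with $X(o)=0$.*

1. *In normal coordinates, the Cameron–Martin space of $X$ consists of the restrictions to the ball of the functions in $W^{n/2+H}(\mathbb R^n)$ that vanish at the origin.*
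2. *There is $c'>0$ such that for all $k\in\mathbb N$ and $p,p_1,\dots,p_k\in B(o,r)$, with $p_0:=o$,*
$$
\operatorname{Var}\big(X(p)\mid X(p_1),\dots,X(p_k)\big)\ge c'\min_{0\le i\le k}d(p,p_i)^{2H}.
$$

*Proof.* Constants may depend on $H$ in this proof. Set $\tilde X(x):=r^{-H}X(\exp_o(rx))$ for $x\in B$, and $s:=n/2+H$. Since $\tilde X(0)=0$, every finite linear combination of values of $\tilde X$ has the form $\int\tilde X\,d\nu$ with a finitely supported $\nu\in\mathcal M(B)$. Its variance is $\mathcal E_r(\nu)/2$.

(1) For $|\xi|\le1$, the function $\zeta(x)(e^{-ix\cdot\xi}-1)$ has $W^s$ norm at most $C|\xi|$. Hence $|\hat\nu(\xi)|\le C|\xi|\,\|\nu\|$. Together with (2.2) and (3.8), this shows that $\mathcal E_r(\nu)$ is equivalent to $\|\nu\|^2$.

A function $f$ thus lies in the Cameron–Martin space if and only if $f(0)=0$ and $|\int f\,d\nu|\le C_f\|\nu\|$ for all finitely supported $\nu\in\mathcal M(B)$. Restrictions of functions in $W^s$ satisfy this bound by duality. Conversely, if the bound holds, the Hahn–Banach theorem provides $u\in W^s\subset C(\mathbb R^n)$ with $\int f\,d\nu=\int u\,d\nu$ for all such $\nu$. Then $f=\zeta\cdot(u-u(0))$ on $B$.

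(2) A conditional variance is an infimum of variances of linear combinations. By (3.8), the conditional variance for $\tilde X$ is at least half of that for the Euclidean field $Y$ with $Y(0)=0$. Pitt (1978) proved that
$$
\operatorname{Var}\big(Y(x)\mid Y(x_1),\dots,Y(x_k)\big)\ge c''\min_{0\le i\le k}|x-x_i|^{2H},\qquad x_0:=0,
$$
with $c''>0$ depending only on $n$ and $H$. It remains to note that $d_r(x,y)\le\sqrt2\,|x-y|$ by Lemma 2.3. ∎

## 6. Metrics of finite smoothness

The estimates of Section 3 use derivatives of $d^2$ up to order $3n+5$. We do not determine the optimal order. In this section we show, however, that it must grow with the dimension, so that curvature bounds alone do not imply local existence.

We consider the metrics $g_\varphi:=(1+\varphi)^2|dx|^2$ on $\mathbb R^n$, where $\varphi\in C^1(\mathbb R^n)$ and $|\varphi|\le1/4$. We write $d_\varphi$ for the distance and set $\bar\varphi(x,y):=\int_0^1\varphi(y+tz)\,dt$.

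**Lemma 6.1.** *Let $|\varphi|+|\nabla\varphi|\le\delta\le1/10$ on $B_5$. Then for $x,y\in B$ and $0<\alpha\le1$,*
$$
d_\varphi(x,y)^\alpha=|z|^\alpha\big(1+\alpha\bar\varphi(x,y)+O(\delta^2)\big),
$$
*with an absolute constant in the error term.*

*Proof.* The segment from $y$ to $x$ has $g_\varphi$-length $|z|(1+\bar\varphi)$. Any curve from $y$ to $x$ of smaller $g_\varphi$-length has Euclidean length $(1+u)|z|$ with $0\le u\le1$, and it therefore stays in $B_5$. Parametrize it as $\gamma:[0,1]\to B_5$ with constant Euclidean speed. Then
$$
\int_0^1|\gamma'-z|^2dt=(2u+u^2)|z|^2\le12u,
$$
so $|\gamma(t)-y-tz|\le4\sqrt u$. The $g_\varphi$-length of $\gamma$ is thus at least
$$
|z|(1+u)\big(1+\bar\varphi-4\delta\sqrt u\big)\ge|z|\big(1+\bar\varphi+\tfrac34u-8\delta\sqrt u\big)\ge|z|\big(1+\bar\varphi-22\delta^2\big).
$$
Hence $d_\varphi=|z|(1+\bar\varphi+O(\delta^2))$, and the claim follows by Taylor's formula. ∎

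Next we choose a small, rapidly oscillating conformal factor. Its effect on the energy is of order $\lambda^{-1}$ times its amplitude, whereas the Euclidean energy at frequency $\lambda$ is only of order $\lambda^{-n-\alpha}$.

**Lemma 6.2.** *Let $n\ge4$ and $0<\alpha\le1$, and set*
$$
\varphi_\lambda(x):=-a\,\zeta(x)\cos(2\lambda x_1),\qquad a:=\lambda^{1-n-\alpha/2}.
$$
*Then $\varphi_\lambda\to0$ in $C^{n-1}(\mathbb R^n)$ as $\lambda\to\infty$. If $\lambda$ is sufficiently large and $\varphi=\varphi_\lambda$ on $B_5$, then the fractional index of $(B,d_\varphi)$ is less than $\alpha$.*

*Proof.* The first claim holds because $a\lambda^{n-1}\to0$. In the rest of the proof, constants may depend on $\alpha$.

Write $x=(x_1,x')$. Choose a nonzero function $\chi(x)=\chi_1(x_1)\chi_2(x')$ in $C_c^\infty(B)$ with $\int\chi_2=0$, and let
$$
d\nu:=\chi(x)\cos(\lambda x_1)\,dx .
$$
Then $\nu\in\mathcal M(B)$. On $|\xi|\le\lambda/2$, the function $\hat\nu$ and its gradient are $O(\lambda^{-m})$ for every $m$, and $\hat\nu(0)=0$. On $|\xi|>\lambda/2$ we use Plancherel's theorem. By (2.2), this gives $\mathcal E_0(\nu)=O(\lambda^{-n-\alpha})$.

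For $x,y\in B$ we have
$$
\bar\varphi(x,y)=-a\cos(\lambda(x_1+y_1))\,\frac{\sin(\lambda z_1)}{\lambda z_1}.
$$
Furthermore,
$$
\cos(\lambda x_1)\cos(\lambda y_1)\cos(\lambda(x_1+y_1))=\tfrac14+\tfrac14\cos(2\lambda(x_1+y_1))+\tfrac12\cos(\lambda z_1)\cos(\lambda(x_1+y_1)).
$$
We integrate in the variables $z$ and $p=(x+y)/2$. Integration by parts in $p_1$ shows that the last two terms contribute $O(\lambda^{-m})$ for every $m$. Therefore
$$
\iint|z|^\alpha\bar\varphi\,d\nu\,d\nu=-\frac a{4\lambda}\int A(t)\frac{\sin(\lambda t)}t\,dt+O(a\lambda^{-2}),
$$
where, with $z=(t,z')$,
$$
A(t):=\iint|z|^\alpha\chi(p+z/2)\,\chi(p-z/2)\,dp\,dz' .
$$
The function $A$ is Hölder continuous and compactly supported. By Dini's test, the integral in $t$ converges to $\pi A(0)$. Formula (2.2) in dimension $n-1$ shows that
$$
A(0)=\|\chi_1\|_{L^2}^2\iint|x'-y'|^\alpha\chi_2(x')\chi_2(y')\,dx'\,dy'<0 .
$$
We now apply Lemma 6.1 with $\delta=O(a\lambda)$ and obtain
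$$
\iint d_\varphi^\alpha\,d\nu\,d\nu=\Big(\frac{\alpha\pi|A(0)|}4+o(1)\Big)\frac a\lambda+O(\lambda^{-n-\alpha})+O(a^2\lambda^2).
$$
Relative to $a/\lambda$, the two error terms are of order $\lambda^{-\alpha/2}$ and $\lambda^{4-n-\alpha/2}$. Both tend to zero, since $n\ge4$. The left-hand side is thus positive for large $\lambda$, and $\alpha$ is not admissible by Proposition 2.2. ∎

**Theorem 6.3.** *Let $n\ge4$. There is a Riemannian metric of class $C^{n-1}$ on $\mathbb R^n$, smooth away from the origin, such that no neighborhood of the origin carries a fractional Lévy field with any Hurst index.*

*Proof.* Choose disjoint Euclidean balls with centers $p_j\to0$ and radii $5\rho_j\to0$, whose closures do not contain the origin. Let $\psi_j$ be the function $\varphi_\lambda$ of Lemma 6.2 for $\alpha=1/j$. We take $\lambda$ so large that the conclusion of that lemma holds and that $\psi_j((\cdot-p_j)/\rho_j)$ has $C^{n-1}$ norm at most $2^{-j-2}$. Then
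$$
\varphi:=\sum_{j=1}^\infty\psi_j\big((\cdot-p_j)/\rho_j\big)
$$
is of class $C^{n-1}$, is smooth away from the origin and satisfies $|\varphi|\le1/4$.

By translation and scaling, Lemma 6.2 shows that the set $p_j+\rho_jB$ has fractional index less than $1/j$ with respect to $d_\varphi$. Every neighborhood of the origin contains all but finitely many of these sets. Its fractional index is therefore zero. ∎

## Appendix: Expansion of the squared distance

In this appendix we prove Lemma 2.3. The argument is classical and is included for the reader's convenience.

In normal coordinates, the metric rescaled by the factor $r$ satisfies
$$
g_{rx}(w,w)=|w|^2-\frac{r^2}3R(x,w,w,x)+O(r^3|w|^2)
$$
on bounded sets, and its Christoffel symbols are $O(r^2)$. Let $\gamma:[0,1]\to\mathbb R^n$ be its minimizing geodesic from $y$ to $x$, where $x,y\in B_3$. This geodesic has bounded length, so $\gamma''=O(r^2)$. It follows that $\gamma'-z$ and $\gamma(t)-y-tz$ are $O(r^2)$, and that
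$$
\int_0^1|\gamma'|^2dt=|z|^2+\int_0^1|\gamma'-z|^2dt=|z|^2+O(r^4).
$$
The symmetries of the curvature tensor give $R(y+tz,z,z,y+tz)=R(x,y,y,x)$. Hence
$$
d_r(x,y)^2=\int_0^1g_{r\gamma}(\gamma',\gamma')\,dt=|z|^2-\frac{r^2}3R(x,y,y,x)+O(r^3).
$$

The function $\sigma(u,v):=d(\exp_ou,\exp_ov)^2$ is smooth near $(0,0)$, and $d_r^2(x,y)=r^{-2}\sigma(rx,ry)$. By the last display, the smooth function
$$
\sigma(u,v)-|u-v|^2+\tfrac13R(u,v,v,u)
$$
vanishes to order five at the origin. Rescaling gives the second estimate of the lemma.

Since $\sigma$ and its gradient vanish on the diagonal, Taylor's formula gives
$$
\sigma(u,v)=G(u,v)(u-v)\cdot(u-v),\qquad G(u,v):=\int_0^1(1-t)\,(\nabla_2^2\sigma)\big(u,u+t(v-u)\big)\,dt,
$$
where $\nabla_2^2$ is the Hessian in the second argument. By the expansion of $\sigma$, the smooth function $G-I$ vanishes to order two at the origin. Thus $G_r(x,y):=G(rx,ry)$ has the required properties for small $r$. All bounds depend on finitely many derivatives of $\sigma$, so they are locally uniform in $o$. ∎
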